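\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\def\ba{{\mathbb A}}\def\bt{{\mathbb T}}\def\bz{{\mathbb Z}}
\def\br{{\mathbb R}}\def\bc{{\mathbb C}}\def\bn{{\mathbb N}}
\def\ca{{\mathcal A}}\def\cc{{\mathcal C}}\def\ch{{\mathcal H}}
\def\cm{{\mathcal M}}\def\cn{{\mathcal N}}\def\ck{{\mathcal K}}
\def\a{\alpha}\def\f{\varphi}\def\eps{\varepsilon}\def\om{\omega}
\def\D{\Delta}\def\G{\Gamma}\def\s{\sigma}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Modular spectral triples for every irrational torus]
{Type III modular spectral triples for every irrational noncommutative torus}
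\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidaleo and Suriano constructed modular spectral triples in type $\mathrm{II}_\infty$ and type III representations of the noncommutative torus $\ba_\a$, for Liouville numbers $\a$ with exceptionally good rational approximations.

We obtain such triples for every irrational $\a$, and for every injective factor of type $\mathrm{II}_\infty$ or III with separable predual. They are defined on the usual smooth algebra, and the sign of the deformed Dirac operator represents the fundamental class in K-homology. The eigenvalue counting function is $O(\lambda^2b(\lambda))$, where $b\to\infty$ can be prescribed to grow arbitrarily slowly.

We also prove that the factor $b$ is necessary. For states given by singular measures, and under a natural domain condition on the cyclic vector, the bound $O(\lambda^2)$ never holds.
\end{abstract}

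\maketitle

\section{Introduction}

Twisted spectral triples were introduced by Connes and Moscovici \cite{CM1} to bring type III phenomena into spectral geometry. On the noncommutative 2-torus $\ba_\a$, the examples studied in \cite{CM2} come from inner perturbations of the trace, so they still generate the hyperfinite $\mathrm{II}_1$ factor.

Fidaleo and Suriano \cite{FS} asked for triples twisted by the modular operator of a type III state. They used the states $\om_\mu$ attached to quasi invariant measures $\mu$ on the circle, and obtained these measures from the smooth diffeomorphisms of Matsumoto \cite{M}. Their main result (Corollary 9.3 together with Proposition 3.1 of \cite{FS}) gives modular spectral triples of each type $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $\lambda\in[0,1]$. It assumes that $\a$ is \emph{ultra-Liouville}: for all $c>1$ and $k\in\bn$, the inequality $|\a-p/q|<c^{-q^k}$ has infinitely many solutions. The algebra of these triples is adapted to the diffeomorphism and does not contain the standard generator $U$. The later papers \cite{F,CF} add a Fourier analysis and a notion of deformed Fredholm module, within the same family of representations.

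Smooth diffeomorphisms cannot take one much further. They give only the type $\mathrm{II}_1$ when $\a$ is diophantine \cite{Y}, and only infinite tensor products of finite type I factors (ITPFI factors) in general \cite{Ka,HW}. Singular quasi invariant measures do exist for every irrational rotation \cite{KW}, and those with continuous Radon--Nikodym derivative are studied in \cite{CT}. A spectral triple, however, needs quantitative control of these derivatives.

Our main result (Corollary \ref{main}) is the following. Let $\a$ be any irrational number, let $\cm$ be any injective factor of type $\mathrm{II}_\infty$ or III with separable predual, and let $b$ be any positive function increasing to infinity. Then there is a modular spectral triple $(\om_\mu,\ca,L)$ for $\ba_\a$ with these properties.
\begin{itemize}
\item[(i)] The representation generates $\cm$, and $\ca$ contains the usual smooth algebra $\ba_\a^\infty$.
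\item[(ii)] The deformed Dirac operator $D^\s$ has $O(\lambda^2b(\lambda))$ eigenvalues in $[-\lambda,\lambda]$.
\item[(iii)] The sign of $D^\s$ is an ordinary Fredholm module, and its class is that of the flat Dirac operator.
\item[(iv)] The measure $\mu$ comes from a minimal $C^1$-diffeomorphism with rotation number $\a$ and growth sequence $O(b(n))$.
\end{itemize}
Property (iv) solves problem (d) in Section 10 of \cite{FS}. Property (iii) supplies, for our triples, the Fredholm module requested in problem (a) there.

One would like to remove $b$ from (ii), so as to recover the Weyl bound of a surface. Theorem \ref{sharp} shows that this is impossible for every singular $\mu$ and every $L$, as long as $U,V\in\ca$ and the vectors $a\xi_\om$, $a\in\ca$, lie in the domains of $L^*$ and of the modular operator. Our triples satisfy this domain condition.

Several ingredients are borrowed. Summing almost invariant functions at sparse scales is the method of \cite{AK,Ka,M}. The Markov model of Lemma \ref{markov} is a simple version of the one in \cite{DH}, and the towers form a $(C,F)$-construction (see \cite{DS}). Slowing down the Dirac operator to compensate for the modular operator is an idea of \cite{FS}; we do it with sums of bounded transforms, in the spirit of \cite{BJ}. The proof of (iii) uses the Kato-type estimate of \cite{AKM}.

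Section \ref{s2} fixes the setting. Sections \ref{s3} and \ref{s4} construct the measure and identify the factor. The Dirac operator and the triple are built in Sections \ref{s5} and \ref{s6}, and the Fredholm module in Section \ref{s7}. Section \ref{s8} contains the obstruction, and Section \ref{s9} lists what remains open.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We put $\bt=\br/\bz$ and $e(x)=e^{2\pi ix}$. We write $m$ for the Lebesgue measure, and $\langle x\rangle$ for the representative of $x$ in $(-\frac12,\frac12]$. An irrational $\a$ is fixed throughout. For $g\in C(\bt)$, $\|g\|$ is the supremum norm, $\Lip(g)$ is the Lipschitz constant, and
$$
\nabla g=g(\cdot+\a)-g,\qquad \osc(g,t)=\sup_{|s|\le t}\|g(\cdot+s)-g\|.
$$
For a closed operator $T$ we set $\widetilde T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}$. The letter $C$ without a subscript denotes a constant that may change from line to line.

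A \emph{denominator} is the denominator $q\ge2$ of a convergent of $\a$. We use two standard facts about such $q$:
\begin{gather}
|\langle n\a\rangle|>1/(2q)\quad\text{for }0<|n|<q,\label{sep}\\
\textstyle\bigcup_{0\le n<q}(I+n\a)=\bt\quad\text{for every closed arc $I$ of length }2/q.\label{cover}
\end{gather}

\subsection{The noncommutative torus and its states}
The algebra $\ba_\a=C(\bt)\rtimes\bz$ is generated by $U=e(\cdot)$ and a unitary $V$ with $V^*gV=g(\cdot+\a)$. (Our $\a$ is the $2\a$ of \cite{FS}.) The smooth algebra $\ba_\a^\infty$ consists of the sums $\sum a_{jn}U^jV^n$ with rapidly decreasing coefficients.

Let $\mu$ be a probability measure on $\bt$ that is quasi invariant under the rotation by $\a$. Put $\om_\mu(\sum g_nV^n)=\int g_0\,d\mu$. By Sections 4--6 of \cite{FS}, this state has central support, and its GNS representation and modular operator are given on $\ch=\ell^2(\bz;L^2(\mu))$ by
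$$
(g\xi)_n=g(\cdot+n\a)\xi_n,\quad (V\xi)_n=\xi_{n-1},\quad
(\D\xi)_n=\delta_n\xi_n,\quad \delta_n=\frac{d\mu(\cdot+n\a)}{d\mu}.
$$
The cyclic vector $\xi_\om$ is the function $1$ in the fibre $n=0$. The generated von Neumann algebra is $L^\infty(\bt,\mu)\rtimes\bz$. We identify $\ba_\a$ with its image.

The measure $\mu$ has full support. If it has no atoms, then $h(x)=\mu([0,x])$ is a homeomorphism of $\bt$ which identifies $L^2(\mu)$ with $L^2(m)$. In that case let $Q$ be the selfadjoint operator $\frac1{2\pi i}\frac d{dy}$ in the coordinate $y=h(x)$, and put
$$
(N\xi)_n=n\xi_n,\qquad Z=Q+\tfrac12+iN.
$$
For $\mu=m$, the operator $\widetilde Z$ is the flat Dirac operator, up to normalisation and a bounded perturbation. Its class in $K^0(\ba_\a)$ is the \emph{fundamental class}. It pairs to $\pm1$ with the Powers--Rieffel projection \cite{C}.

\subsection{Modular spectral triples}
We use Definition 2.4 of \cite{FS}.

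\begin{defin}\label{def}
A \emph{modular spectral triple} $(\om,\ca,L)$ consists of a state $\om$, a dense $*$-subalgebra $\ca$, and a closed densely defined operator $L$ on the GNS space, such that:
\begin{itemize}
\item[(i)] $\om$ has central support in the bidual;
\item[(ii)] $\begin{pmatrix}0&\D^{-1}L\\L^*\D^{-1}&0\end{pmatrix}$ is essentially selfadjoint, and its closure $D^\s$ has compact resolvent;
\item[(iii)] $\D^{-1}[L,a]$ and $[L^*,a]\D^{-1}$ are densely defined and bounded for $a\in\ca$;
\item[(iv)] $\ca$ preserves $\Dom L$ and $\Dom L^*$.
\end{itemize}
We call the triple \emph{pointed} if $\ca\xi_\om\subset\Dom L^*\cap\Dom\D$. We write $\cn(\lambda)$ for the number of eigenvalues of $D^\s$ in $[-\lambda,\lambda]$, counted with multiplicity.
\end{defin}

The triples of \cite{FS} are pointed.

\section{A class of quasi invariant measures}\label{s3}

Until the end of Section \ref{s7}, we fix an injective factor $\cm$ of type $\mathrm{II}_\infty$ or III with separable predual. We also fix a nondecreasing unbounded function $b:[1,\infty)\to[1,\infty)$. There is no loss in assuming $b(t)\le t$.

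\begin{lem}\label{markov}
There are finite sets $Y_k$, functions $p_k:Y_k\times Y_{k+1}\to(0,1]$ and a probability measure $\nu$ on $\prod_{k\ge1}Y_k$ with the following properties. The conditional law of $y_k$ given $(y_l)_{l>k}$ is $p_k(\cdot,y_{k+1})$, and the tail equivalence relation is ergodic with von Neumann algebra $\cm$. If $\cm$ is ITPFI, the $p_k$ can be taken independent of the second variable.
\end{lem}

\begin{proof}
An ITPFI factor comes from a product measure, which gives the last assertion. In general, by the theorems of Connes, Haagerup and Krieger, $\cm$ is the factor of the tail relation on $\{0,1\}^\bn$ for some ergodic quasi invariant probability measure $\nu'$; see Chapters XIII and XVIII of \cite{T}.

Let $g_i=\nu'(x_i\mid x_{i+1},x_{i+2},\dots)$, which is positive by quasi invariance. By martingale convergence there is $N_i>i$ such that $g_i'=\nu'(x_i\mid x_{i+1},\dots,x_{N_i})$ satisfies
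$$
\nu'\big(|\log(g_i'/g_i)|>2^{-i}\big)<2^{-i}.
$$
Hence $\prod_ig_i'/g_i$ converges almost everywhere to a finite positive limit. Integrating successively in $x_1,x_2,\dots$ shows that each partial product has integral $1$. By Fatou's lemma, the limit is proportional to the density of a probability measure $\nu\sim\nu'$.

The factors with $i>j$ do not depend on $x_1,\dots,x_j$. Therefore the conditional $\nu$-law of these variables given the others is $\prod_{i\le j}g_i'$. Now group the coordinates into consecutive blocks, so long that $N_i$ does not go beyond the block following that of $i$. Let $Y_k$ be the set of configurations on the $k$-th block, and let $p_k$ be the product of the $g_i'$ over this block.
\end{proof}

We call the situation in the last assertion the \emph{product case}. Put $\kappa_k=\max|\log p_k|$, $\eps_0=1/100$, and for $k\geq1$
$$
B_k=\sum_{l<k}B_l+\kappa_k+\kappa_{k+1}+k+5,\qquad
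\eps_k=e^{-B_k},\qquad G_k=e^{1+B_1+\dots+B_k}.
$$
Choose Lipschitz functions $\chi_k$ and $\beta_{k,y}$ ($y\in Y_k$) from $\br$ to $[0,1]$ as follows.
\begin{itemize}
\item $\chi_k$ is supported in $(-\frac14,\frac14)$ and equals $1$ on $[-\frac14+\eps_k,\frac14-\eps_k]$.
\item For fixed $k$, the $\beta_{k,y}$ have disjoint compact supports in $(0,1)$, and $\beta_{k,y}=1$ on a closed interval $J_{k,y}$ of length $(1-\eps_{k-1})/|Y_k|$.
\end{itemize}
A constant depending only on these data is called \emph{structural}.

We next put $q_0=1$ and choose denominators $q_1<q_2<\cdots$. Every condition we impose on them is a lower bound for $q_k$ in terms of $\a$, $b$, structural constants and $q_1,\dots,q_{k-1}$. Finitely many such conditions are imposed on each $q_k$, so all of them can be met. We invoke them by the words \emph{by fast growth}.

Let $F_k=\{0,\dots,q_k-1\}$ and $I_k=(-\frac1{4q_k},\frac1{4q_k})$. By \eqref{sep}, the arcs $I_k+n\a$, $n\in F_k$, are disjoint. Define
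$$
\Phi_{k,y}(x)=\sum_{n\in F_k}\beta_{k,y}(n/q_k)\,\chi_k(q_k\langle x-n\a\rangle),\qquad
u_k=\sum_{y\in Y_k}\Phi_{k,y}\,(B_k+\ell_{k,y}).
$$
Here $\ell_{k,y}=\sum_{y'}\log p_k(y,y')\,\Phi_{k+1,y'}$ in general. In the product case we take instead the constant $\ell_{k,y}=\log p_k(y)$.

\begin{lem}\label{uk}
There are structural constants $A_k\ge1$ such that
$$
0\le u_k\le B_k,\qquad\|\nabla u_k\|\le A_k/q_k,\qquad \Lip(\nabla u_k)\le A_kq_{k+1}.
$$
In the product case, $\Lip(\nabla u_k)\le A_k$.
\end{lem}

\begin{proof}
The first bound follows from $\sum_y\Phi_{k,y}\le1$ and $-\kappa_k\le\ell_{k,y}\le0$. Since $\beta_{k,y}(0)=\beta_{k,y}(1)=0$, we have
$$
\nabla\Phi_{k,y}(x)=\sum_{n\in F_k}\big(\beta_{k,y}(\tfrac{n+1}{q_k})-\beta_{k,y}(\tfrac n{q_k})\big)\chi_k(q_k\langle x-n\a\rangle),
$$
and the terms have disjoint supports. So $\Lip(\Phi_{k,y})/q_k$, $q_k\|\nabla\Phi_{k,y}\|$ and $\Lip(\nabla\Phi_{k,y})$ are bounded by structural constants. The remaining bounds follow from the product rule.
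\end{proof}

By fast growth, $A_k/q_k\le2^{-k-1}/q_{k-1}$. Hence
\begin{equation}\label{tail}
\sum_{k>l}\|\nabla u_k\|\le\frac1{2q_l}\quad(l\ge0),
\end{equation}
and $\f=\sum_k\nabla u_k$ is a continuous function.

\begin{prop}\label{measure}
There is a probability measure $\mu$ on $\bt$ with $d\mu(x+\a)=e^{\f(x)}d\mu(x)$ and the following property. Some compact set $X_0$ of positive measure meets almost every orbit, and the orbit relation on $X_0$ is isomorphic to the product of two tail relations: that of $(\prod Y_k,\nu)$, and that of a space $\prod\{1,\dots,m_k\}$, $m_k\ge2$, with the uniform product measure.
\end{prop}

\begin{proof}
\emph{Step 1: the towers.} For $y\in Y_k$, consider the integers $c$ with
$$
c+F_{k-1}\subset q_kJ_{k,y},\qquad |\langle c\a\rangle|\le(\tfrac14-2\eps_{k-1})/q_{k-1}.
$$
By equidistribution, their number is asymptotic to $(\frac12-4\eps_{k-1})|J_{k,y}|q_k/q_{k-1}$ as $q_k\to\infty$. By fast growth we can keep the same number $m_k\ge2$ of them for each $y$, in such a way that the resulting set $C_k\cong Y_k\times\{1,\dots,m_k\}$ satisfies
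\begin{equation}\label{Ck}
|C_k|\ge(\tfrac12-5\eps_{k-1})\,q_k/q_{k-1}.
\end{equation}
We write $y_k\in Y_k$ for the label of $c_k\in C_k$.

For $c\in\Omega_k=\prod_{l>k}C_l$, put $s_k(c)=\sum_{l>k}\langle c_l\a\rangle$. By fast growth, $|s_k(c)|\le(\frac14-\eps_k)/q_k$. Let
$$
X_k=\{n\a+s_k(c): n\in F_k,\ c\in\Omega_k\}.
$$
The point $n\a+s_k(c)$ lies in $I_k+n\a$, so it determines $n$. Then $s_k(c)=c_{k+1}\a+s_{k+1}(c)$ determines $c_{k+1}$, and so on. Thus $X_k\cong F_k\times\Omega_k$, and $X_{k-1}$ is the subset $(F_{k-1}+C_k)\times\Omega_k$. On $X_k$ we have $\Phi_{k,y}=\beta_{k,y}(n/q_k)$. For $l>k$, the function $\Phi_{l,y}$ equals $1$ on $X_k$ if $y=y_l$, and $0$ otherwise. Therefore
\begin{equation}\label{plateau}
u_l=B_l+\log p_l(y_l,y_{l+1})\quad\text{on }X_k,\text{ for }l>k.
\end{equation}

By fast growth, $F_{k-1}+C_k\subset[1,q_k-2]$. So if $x\in X_{k-1}$, then $x\pm\a$ lies in $X_k$ and has the same coordinates $(c_l)_{l>k}$ as $x$. It follows that $X=\bigcup X_k$ is invariant. It also follows that two points of $X_0$ in the same orbit are tail equivalent. The converse is clear, and every orbit in $X$ meets $X_0$.

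\emph{Step 2: the measure.} Let $\nu_k$ be the measure on $\Omega_k$ obtained as the product of the marginal of $\nu$ on $\prod_{l>k}Y_l$ and the uniform measure on $\prod_{l>k}\{1,\dots,m_l\}$. On $X_k$ put
$$
\mu_k=\Big(\prod_{l\le k}m_le^{B_l}\Big)^{-1}e^{u_1+\dots+u_k}\,(\#\times\nu_k),
$$
where $\#$ is the counting measure. By Lemma \ref{markov}, $\nu_{k-1}=m_k^{-1}p_k(y_k,y_{k+1})(\#\times\nu_k)$. Together with \eqref{plateau}, this shows that $\mu_k$ restricts to $\mu_{k-1}$ on $X_{k-1}$. We obtain a $\s$-finite measure $\mu$ on $X$, equal to $\nu_0$ on $X_0$.

On $X_{k-1}$, \eqref{plateau} gives $\nabla u_l=0$ for $l>k$. So the formula for $\mu_k$ yields $d\mu(x+\a)=e^{\f(x)}d\mu(x)$.

\emph{Step 3: finiteness.} Fix $k\ge2$ and $c\in\Omega_k$, and put $x_n=n\a+s_k(c)$. Call $n\in F_k$ \emph{old} if $n\in F_{k-1}+C_k$, and \emph{new} otherwise. We compare the sums of the weights $\exp\sum_{l\le k}u_l(x_n)$ over the new and over the old $n$.

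If $n$ is new and $u_{k-1}(x_n)\ne0$, then $n=j+d$ with
$$
j\in F_{k-1},\qquad -q_{k-1}<d<q_k,\qquad x_d\in I_{k-1},\qquad d\notin C_k.
$$
By uniform equidistribution and fast growth, at most $(\frac12+\eps_{k-1})q_k/q_{k-1}$ integers $d$ in this range satisfy $x_d\in I_{k-1}$. All elements of $C_k$ are among them. By \eqref{Ck}, there are thus at most $6\eps_{k-1}q_k$ such $n$. With $B'=B_1+\dots+B_{k-2}$, the total new weight is at most
$$
q_ke^{B'+B_k}(1+6\eps_{k-1}e^{B_{k-1}})=7q_ke^{B'+B_k}.
$$

By fast growth, at least half of the $j\in F_{k-1}$ have $j/q_{k-1}\in\bigcup_yJ_{k-1,y}$. By \eqref{Ck}, at least $q_k/5$ old $n$ therefore satisfy both $u_{k-1}(x_n)\ge B_{k-1}-\kappa_{k-1}$ and $u_k(x_n)\ge B_k-\kappa_k$. The ratio of new to old weight is then at most
$$
35\,e^{B'+\kappa_{k-1}+\kappa_k-B_{k-1}}=35\,e^{-k-4}<e^{-k}.
$$
Integrating over $c$ gives $\mu(X_k)\le(1+e^{-k})\mu(X_{k-1})$. So $\mu$ is finite, and we normalise it.
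\end{proof}

\section{Diffeomorphisms and type III representations}\label{s4}

From now on $\mu$ is the measure of Proposition \ref{measure}. It has no atoms, and $\log\delta_n=\sum_k(u_k(\cdot+n\a)-u_k)$ is continuous. Put
$$
\G(n)=\max_{|j|\le n}\|\delta_j\|.
$$
Since $\|\delta_j^{-1}\|=\|\delta_{-j}\|$, the number $\G(n)$ also bounds $\delta_j^{-1}$ for $|j|\le n$. The cocycle identity gives $\G(n+n')\le\G(n)\G(n')$.

\begin{thm}\label{factor}
The GNS representation of $\om_\mu$ generates a factor isomorphic to $\cm$. The map $f(y)=h(h^{-1}(y)+\a)$ is a minimal $C^1$-diffeomorphism with rotation number $\a$, and $\mu=m\circ h$. Moreover $\max_{|j|\le n}\|(f^j)'\|=\G(n)$, and
\begin{equation}\label{growth}
\G(2q_l)\le G_l,\qquad \G(n)=O(b(n)).
\end{equation}
\end{thm}

\begin{proof}
The relation on $X_0$ is ergodic, being a product of ergodic relations. So $\mu$ is ergodic, and $L^\infty(\bt,\mu)\rtimes\bz$ is a factor. Its reduction by the indicator function of $X_0$ is $\cm\bar\otimes\mathcal R$, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor. By the classification of injective factors \cite{T}, $\cm\bar\otimes\mathcal R\cong\cm$. The projection is therefore infinite, hence equivalent to $1$, and the first assertion follows.

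For every arc $I$ we have $m(f(h(I)))=\int_Ie^\f d\mu$. Thus $f'=e^{\f\circ h^{-1}}$ is continuous and positive, and $(f^n)'=\delta_n\circ h^{-1}$.

Lemma \ref{uk} and \eqref{tail} give $\|\log\delta_n\|\le B_1+\dots+B_l+|n|/(2q_l)$. This is the first bound in \eqref{growth}. By fast growth $G_{l+1}\le b(q_l)$, so $\G(n)\le b(n)$ for $q_l<n\le q_{l+1}$ and $l\ge1$.
\end{proof}

\section{The Dirac operator and its deformation}\label{s5}

Let $\vartheta(t)=\min(1,\max(0,2-|t|))$. For $l\ge1$ define
$$
\Lambda_l=\vartheta(N/q_{l+1})\,Z\,(1+|Z|^2/q_l^2)^{-1/2},\qquad
w_l=\frac{2^{-l}}{G_{l+1}^2\,(1+A_1+\dots+A_l)}.
$$
Then $\|\Lambda_l\|\le q_l$, and the $w_l$ are structural with $\sum w_lG_{l+1}^2\le1$. By fast growth,
\begin{equation}\label{incr}
w_lq_l/G_{l+1}\ \text{ increases to infinity.}
\end{equation}
Using the functional calculus of the normal operator $Z$, we define
$$
L=\sum_{l\ge1}w_l\Lambda_l=\bigoplus_{n\in\bz}L_n.
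$$
This operator is normal and has the same phase as $Z$. Each summand is a nonnegative function of $Z$ times that phase. Hence $\xi\in\Dom L=\Dom L^*$ if and only if $\sum w_l\Lambda_l\xi$ converges, and likewise with $\Lambda_l^*$.

For $0\le s\le1$, let $T_s=\bigoplus_n\delta_n^{-s}L_n$.

\begin{prop}\label{dirac}
The operators $T_s^{-1}$ are compact and depend norm continuously on $s$. Condition {\rm(ii)} of Definition \ref{def} holds with $D^\s=\widetilde{T_1}$, and $\cn(\lambda)=O(\lambda^2b(\lambda))$.
\end{prop}

\begin{proof}
The operator $Z$ has the simple eigenvalues $\zeta=j+\frac12+in$, with $j,n\in\bz$. Let $L(\zeta)\ne0$ be the corresponding eigenvalue of $L$. Suppose $q_{l-1}<|\zeta|\le q_l$ with $l\ge2$. Then $|n|\le q_l$, so the cutoffs in $\Lambda_{l-1}$ and $\Lambda_l$ both equal $1$. Therefore
\begin{equation}\label{lower}
\frac{|L(\zeta)|}{\G(|n|)}\ge\frac{\max(w_l|\zeta|,\,w_{l-1}q_{l-1})}{2G_l}.
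\end{equation}
By \eqref{incr}, $L^{-1}\G(|N|)$ is compact. Now
$$
T_s^{-1}=\big(L^{-1}\G(|N|)\big)\big(\G(|N|)^{-1}\D^s\big),
$$
and the second factor is a strongly continuous family of selfadjoint contractions. This proves the first assertion.

We have $\D^{-1}L\subset T_1$ and $L^*\D^{-1}\subset T_1^*$. Their domains contain all vectors of $\Dom T_1$, respectively $\Dom T_1^*$, with finitely many nonzero fibres. These vectors form cores, which proves (ii).

The factorisation also shows that $\cn(\lambda)$ is at most twice the number of $\zeta$ with $|L(\zeta)|\le\lambda\G(|n|)$. By fast growth, $2G_l/w_l\le b(q_{l-1}^{1/2})^{1/2}$ for $l\ge2$. For such a $\zeta$ with $q_{l-1}<|\zeta|\le q_l$, \eqref{lower} gives
$$
|\zeta|\le\lambda\,b(q_{l-1}^{1/2})^{1/2}\le\lambda|\zeta|^{1/4}.
$$
Hence $q_{l-1}^{1/2}\le|\zeta|^{3/4}\le\lambda$, and so $|\zeta|\le\lambda b(\lambda)^{1/2}$. The bound on $\cn$ follows.
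\end{proof}

\section{The spectral triple and its algebra}\label{s6}

\begin{lem}\label{comm}
There is an absolute constant $C$ such that, for all $l$ and all $g\in C(\bt)$,
$$
\|[\Lambda_l,V]\|\le C,\qquad \|[\Lambda_l,g]\|\le CG_lq_l\osc(g,1/q_l).
$$
\end{lem}

\begin{proof}
The derivative of $\psi(t)=t(1+t^2)^{-1/2}$ has an integrable Fourier transform. So $\|[\psi(D),a]\|\le C\|[D,a]\|$ for every selfadjoint $D$ and every bounded $a$ that preserves its domain. We apply this to $D=\widetilde Z/q_l$. Since $[Z,V]=iV$ and $\|[\vartheta(N/q_{l+1}),V]\|\le1/q_{l+1}$, the first bound follows.

By \eqref{cover} and \eqref{growth}, every arc of length $2/q_l$ has $\mu$-measure at least $1/(q_lG_l)$. Hence an arc of $\mu$-measure at most $1/q_l$ has length at most $2(G_l+1)/q_l$. In the coordinate $y$, the element $g$ acts on the $n$-th fibre as the function $g_0=g(h^{-1}(\cdot)+n\a)$. Therefore
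$$
\eta:=\osc(g_0,1/q_l)\le5G_l\osc(g,1/q_l).
$$
Averaging over arcs of length $1/q_l$ gives $g_0=g_1+g_2$ with $\Lip(g_1)\le q_l\eta$ and $\|g_2\|\le\eta$. Each of $g_1,g_2$ has commutator with $\Lambda_l$ of norm at most $Cq_l\eta$ on this fibre.
\end{proof}

Let $\cc$ be the set of $g\in C(\bt)$ for which
$$
\|g\|_\cc=\|g\|+\sum_lw_lG_{l+1}^2\,q_l\osc(g,1/q_l)<\infty.
$$
It is a Banach $*$-algebra on which translations act isometrically, and $\|g\|_\cc\le\|g\|+\Lip(g)$. Let $\ca$ be the set of sums $\sum g_nV^n$ with $\|g_n\|_\cc$ rapidly decreasing. This is a $*$-algebra containing $\ba_\a^\infty$.

For $z\in\bc$, write $\s_z(a)=\D^{-z}a\D^z$. Regarding $\delta_n$ as an element of $C(\bt)\subset\ba_\a$, we have $\s_z(gV^n)=gV^n\delta_n^{-z}$. Since $\G(n)=O(n)$, the map $\s_z$ sends $\ca$ into $\ba_\a$.

\begin{thm}\label{triple}
$(\om_\mu,\ca,L)$ is a pointed modular spectral triple. For $a\in\ca$ and $0\le s\le1$, the element $a$ preserves $\Dom T_s$, and
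\begin{equation}\label{twist}
T_sa=\s_s(a)T_s+\partial_s(a)\quad\text{on }\Dom T_s,
\end{equation}
where $\partial_s(a)$ is bounded and norm continuous in $s$. For $g\in\cc$ we have $\|\partial_s(g)\|\le C\|g\|_\cc$, with $C$ absolute.

In the product case, $\ca$ is invariant under all $\s_z$, and $D^\s a-\s_1(a)D^\s$ is bounded for $a\in\ca$. Thus we then have a twisted spectral triple in the sense of \cite{CM1}.
\end{thm}

\begin{proof}
The range of $[\Lambda_l,gV^n]$ lies in the fibres of index at most $2q_{l+1}+|n|$ in modulus. On these fibres $\D^{-s}\le G_{l+1}\G(|n|)$. By Lemma \ref{comm},
$$
\sum_lw_l\big\|\D^{-s}[\Lambda_l,gV^n]\big\|\le C\,\G(|n|)(1+|n|)\|g\|_\cc.
$$
So for $a\in\ca$ the series $\partial_s(a)=\sum_lw_l\D^{-s}[\Lambda_l,a]$ converges in norm, uniformly in $s$. Its sum is norm continuous in $s$.

Take $s=0$. The description of $\Dom L$ in Section \ref{s5} shows that $a$ preserves $\Dom L=\Dom L^*$, with $[L,a]\subset\partial_0(a)$ and $[L^*,a]\subset-\partial_0(a^*)^*$. As $\D^{-s}$ is closed, $\D^{-s}\partial_0(a)=\partial_s(a)$. Therefore
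$$
\D^{-1}[L,a]\subset\partial_1(a),\qquad [L^*,a]\D^{-1}\subset-\partial_1(a^*)^*,
$$
and both operators are densely defined. With Proposition \ref{dirac}, this gives all conditions of Definition \ref{def}.

The vector $\xi_\om$ is an eigenvector of $L^*$, so $\ca\xi_\om\subset\Dom L^*$. The bound $\G(n)=O(n)$ gives $\ca\xi_\om\subset\Dom\D$. Hence the triple is pointed.

For $a=gV^n$, identity \eqref{twist} holds on the vectors of $\Dom L$ with finitely many nonzero fibres. These form a core for the closed operator $T_s$. So the identity extends to $\Dom T_s$, and then to all $a\in\ca$.

In the product case, Lemma \ref{uk} and \eqref{tail} give $q_l\osc(\f,1/q_l)\le1+A_1+\dots+A_l$. Hence $\f\in\cc$, and
$$
\|\delta_n^{-z}\|_\cc\le\G(|n|)^{|\operatorname{Re}z|}\,(1+|z||n|\,\|\f\|_\cc).
$$
Thus $\s_z(\ca)\subset\ca$. Finally, apply \eqref{twist} to $\s_{-1}(a^*)$ and take adjoints. This shows that $T_1^*a-\s_1(a)T_1^*$ is bounded as well.
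\end{proof}

\section{The Fredholm module}\label{s7}

Boundedness of twisted commutators does not by itself make the commutators with $\sign D^\s$ compact. We have to compare the phases of $T_s$ and $e^{-s\f}T_s$, where $\f$ is merely continuous.

For selfadjoint $D$ and $0\le\tau<\tau'\le\infty$, put
$$
\Psi_{\tau,\tau'}(D)=\int_{\tau<|t|<\tau'}(D-it)^{-1}dt.
$$
When $\tau'=\infty$, this is a strong limit of symmetric integrals. For invertible $D$ we have $\Psi_{0,\infty}(D)=\pi\sign D$. For a closed operator $T$ and a bounded selfadjoint $g$, put
$$
\Theta_{\tau,\tau'}(T,g)=\Psi_{\tau,\tau'}(\widetilde{e^gT})-\Psi_{\tau,\tau'}(\widetilde T).
$$

\begin{lem}\label{soft}
Suppose that $T^{-1}$ is compact, $\|g\|\le1/4$, $g$ preserves $\Dom T$, and $[T,g]$ is bounded. Then, for $0<\tau<\tau'<\infty$ and with an absolute constant $C$,
\begin{gather*}
\|\Theta_{0,1}\|\le C\|g\|\|T^{-1}\|,\qquad
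\|\Theta_{\tau,\tau'}\|\le C\|g\|\log(\tau'/\tau),\\
\|\Theta_{\tau,\infty}\|\le\|g\|+C\|[T,g]\|/\tau.
\end{gather*}
The operator $\Theta_{0,\infty}$ is compact, and it depends norm continuously on $(T^{-1},g,[T,g])$.
\end{lem}

\begin{proof}
Let $P=\diag(1,0)$ and $E=e^{rgP}$ for $0\le r\le1$. Put $D=E\widetilde TE$, which is the operator $\widetilde{e^{rg}T}$, and
$$
R=(D-it)^{-1}=E^{-1}(\widetilde T-itE^{-2})^{-1}E^{-1}.
$$
Differentiating in $r$ and using $DR=1+itR$, we get
$$
\dot R=-DR\,gP\,R-R\,gP\,DR.
$$
Since $\|DR\|\le1$, we have $\|\dot R\|\le2\|g\|\|R\|$. This gives the first two bounds.

Next move $g$ to the left, using $[R,g]=-R[D,g]R$ and $DP+PD=D$. We obtain
$$
\dot R=-gDR^2+W,\qquad W=-it[R,g]PR-[R,g]PDR.
$$
Here $W$ is compact, and $\|W\|\le2\|[D,g]\|/t^2\le4\|[T,g]\|/t^2$. Also $DR^2=\frac{d}{dt}(tR)$. Integrating in $t$ and $r$, and letting $\tau'\to\infty$, gives
$$
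\Theta_{\tau,\infty}=\int_0^1\Big(g\,\frac{2\tau D}{D^2+\tau^2}+\int_{|t|>\tau}W\,dt\Big)dr.
$$
The boundary term at $\tau'$ has disappeared because it is bounded and tends strongly to $0$. This formula proves the third bound. It also shows that $\Theta_{\tau,\infty}$ is compact and continuous in the data. The same is clear for $\Theta_{0,\tau}$.
\end{proof}

The logarithm in Lemma \ref{soft} is too costly between the scales $q_k$ and $q_{k+1}$. There we use the following theorem of Axelsson, Keith and McIntosh \cite{AKM}; see also \cite{AAM}.

\smallskip
\emph{Let $\mathsf D$ be a selfadjoint, elliptic, homogeneous first order system with constant coefficients on $\br^d$. Let $\mathsf B$ be a measurable matrix function with $\|\mathsf B\|_\infty\le G$ and $\operatorname{Re}\mathsf B\ge1/G$. Then $\mathsf{BD}$ has a bounded holomorphic functional calculus on a bisector of angle less than $\pi/2$ around $\br$. The angle and the bound depend only on $\mathsf D$ and $G$.}

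\begin{lem}\label{kato}
For each $G\ge1$ there is $K(G)$ with the following property. Let $v,g\in C(\bt)$ be real, with $1/G\le v\le G$ and $\|g\|\le1/4$. Let $w>0$, and let $Z_n=Q+\frac12+in$. Then
$$
\|\Theta_{\tau,\tau'}(wvZ_n,g)\|\le K(G)\|g\|\qquad(0<\tau<\tau'<\infty,\ n\in\bz).
$$
\end{lem}

\begin{proof}
By rescaling $\tau$ and $\tau'$ we may take $w=1$. We may also assume $g\neq0$. View $v$ and $g$ as functions on $\br^2$ that are periodic in $y$ and independent of $y'$. Let $\mathsf D=\widetilde{\mathsf Z}$, where $\mathsf Z=\frac1{2\pi i}(\partial_y+i\partial_{y'})$.

For complex $z$ with $|z|\le1/(4\|g\|)$, put $E_z=\diag(ve^{zg},1)$. Then $E_z\mathsf DE_z=E_z^{-1}(E_z^2\mathsf D)E_z$, and $E_z^2$ satisfies the hypotheses above with a constant depending only on $G$. The functions $\Psi_{\tau,\tau'}(t)=2\arctan(t/\tau)-2\arctan(t/\tau')$ are uniformly bounded on each bisector of angle less than $\pi/2$. So the holomorphic function $z\mapsto\Psi_{\tau,\tau'}(E_z\mathsf DE_z)$ is bounded on the disc by a constant depending only on $G$. The Schwarz lemma gives
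$$
\|\Theta_{\tau,\tau'}(v\mathsf Z,g)\|\le K(G)\|g\|.
$$

The Floquet transform in $y$ and the Fourier transform in $y'$ decompose $v\mathsf Z$ into the operators $v(Q+\kappa+i\eta)$, with $(\kappa,\eta)\in[0,1)\times\br$. So the bound holds for almost every $(\kappa,\eta)$. These operators are bounded perturbations of one another, so $\Theta_{\tau,\tau'}$ is norm continuous in $(\kappa,\eta)$. Hence the bound holds at $(\frac12,n)$.
\end{proof}

\begin{thm}\label{fred}
The operator $\sign D^\s$ commutes with $\ba_\a$ modulo compact operators. The resulting even Fredholm module represents the fundamental class.
\end{thm}

\begin{proof}
Let $\ck$ be the Banach space of norm continuous functions from $[0,1]$ to the compact operators. We first show that $s\mapsto[\sign\widetilde{T_s},a]$ belongs to $\ck$ for $a=U,V$. By \eqref{twist},
$$
U^*T_sU=T_s+U^*\partial_s(U),\qquad V^*T_sV=e^{-s\f}T_s+V^*\partial_s(V).
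$$
All these operators have inverses in $\ck$. By the resolvent identity, the bounded terms change the sign only by an element of $\ck$. This settles $U$. For $V$, it remains to prove that
\begin{equation}\label{goal}
\sign\widetilde{e^{-s\f}T_s}-\sign\widetilde{T_s}\in\ck.
\end{equation}

Put $g_k=-s\nabla u_k$ and $T^k=e^{g_1+\dots+g_k}T_s$, with $T^0=T_s$. By \eqref{tail}, $\sum\|g_k\|\le1/2$, and we have $\|g_k\|\le1/4$. Fix $k\geq1$, and abbreviate $\Theta_{\tau,\tau'}=\Theta_{\tau,\tau'}(T^{k-1},g_k)$. By Lemma \ref{uk} and Theorem \ref{triple},
$$
\|g_k\|\le A_k/q_k,\qquad \|[T^{k-1},g_k]\|\le CA_kq_{k+1}.
$$
Lemma \ref{soft} shows that $\Theta_{0,\infty}\in\ck$.

By fast growth, $q_{k+1}>q_k^3$. We split the integral at $1$, $\tau=q_k^2$, $\tau'=q_{k+1}/q_k$ and $q_{k+1}q_k$. By Lemma \ref{soft}, all the pieces other than $\Theta_{\tau,\tau'}$ have total norm at most
$$
CA_k\big(\log q_k+\|T_s^{-1}\|\big)/q_k.
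$$
We claim that $\|\Theta_{\tau,\tau'}\|\le K_k/q_k$ with $K_k$ structural. We check this on each fibre.

Suppose $|n|>q_{k+1}$. By \eqref{lower} and \eqref{incr}, the inverses of $T^{k-1}$ and $T^k$ on the $n$-th fibre have norm at most $4G_{k+2}/(w_{k+1}q_{k+1})$. This bounds both resolvents. The range of integration has length at most $2q_{k+1}/q_k$, so the claim follows.

Suppose $|n|\le q_{k+1}$. On the $n$-th fibre, each of $T^{k-1}$ and $T^k$ has the form $vL_n$ with $v^{\pm1}\le2G_{k+1}$. Write $L_n=L'+L''$, where $L'$ is the sum of the terms with $l\le k$. Then $\|L'\|\le q_k$. Put $w=\sum_{l>k}w_l$. The operator $L''$ has the same phase as $Z_n$, and
$$
w|Z_n|\,(1+|Z_n|^2/q_{k+1}^2)^{-1/2}\le|L''|\le w|Z_n|.
$$
Hence $\|(L'')^{-1}-(wZ_n)^{-1}\|\le1/(wq_{k+1})$.

For invertible selfadjoint $D_1,D_2$, with $R_j=(D_j-it)^{-1}$, we have
$$
R_1-R_2=R_1(D_2-D_1)R_2,\qquad R_1-R_2=(D_1R_1)(D_1^{-1}-D_2^{-1})(D_2R_2),
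$$
the first identity holding when $D_2-D_1$ is bounded. We use the first identity to remove $L'$, and the second to replace $L''$ by $wZ_n$. The resolvent of $\widetilde{vL_n}$ then changes by at most
$$
2G_{k+1}\Big(\frac{q_k}{t^2}+\frac1{wq_{k+1}}\Big).
$$
The integral of this quantity over $\tau<|t|<\tau'$ is at most $4G_{k+1}(1+1/w)/q_k$. After the replacement, Lemma \ref{kato} gives the bound $K(2G_{k+1})A_k/q_k$. This proves the claim.

By fast growth, the norms of $\Theta_{0,\infty}(T^{k-1},g_k)$ in $\ck$ are summable over $k$. The inverses of the $T^k$ converge in norm to the inverse of $e^{-s\f}T_s$, so the corresponding signs converge strongly. Thus the series sums to $\pi$ times the operator in \eqref{goal}, which proves \eqref{goal}.

It follows that $[\sign\widetilde{T_s},a]\in\ck$ for all $a\in\ba_\a$. The family $\sign\widetilde{T_s}$ is strongly continuous, because $T_s^{-1}$ is norm continuous. It is therefore a homotopy of Kasparov modules from $\sign D^\s$ to $\sign\widetilde L=\sign\widetilde Z$.

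Finally, work in the coordinate $y$ and put $h_r=(1-r)h^{-1}+r\,\mathrm{id}$, using lifts to $\br$. The formulas
$$
\pi_r(U)=e(N\a)\,e(h_r(y)),\qquad\pi_r(V)=V
$$
define a pointwise norm continuous path of representations of $\ba_\a$, from the given one to that of the trace. The operator $\sign\widetilde Z$ commutes with $e(N\a)$. Modulo compact operators, it also commutes with $V$ and with all continuous functions of $y$. So this path is a homotopy to the flat Dirac module.
\end{proof}

Theorems \ref{factor}, \ref{triple} and \ref{fred} and Proposition \ref{dirac} together give the main result.

\begin{cor}\label{main}
Let $\a$ be irrational, let $\cm$ be an injective factor of type $\mathrm{II}_\infty$ or {\rm III} with separable predual, and let $b:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a pointed modular spectral triple $(\om_\mu,\ca,L)$ for $\ba_\a$ such that:
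\begin{itemize}
\item[(i)] $\pi_{\om_\mu}(\ba_\a)''\cong\cm$ and $\ba_\a^\infty\subset\ca$;
\item[(ii)] $\cn(\lambda)=O(\lambda^2b(\lambda))$;
\item[(iii)] $\sign D^\s$ is a Fredholm module representing the fundamental class;
\item[(iv)] $\mu=m\circ h$, where $h$ conjugates the rotation by $\a$ to a $C^1$-diffeomorphism with growth sequence $O(b(n))$.
\end{itemize}
If $\cm$ is ITPFI, then $\ca$ can moreover be taken invariant under the complexified modular group.
\end{cor}

The ITPFI case already includes every type $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $\lambda\in[0,1]$. Taking $b(t)=1+\log t$, we get $(D^\s)^{-1}$ in the Schatten class $\mathcal L^p$ for every $p>2$.

\section{The failure of the Weyl bound}\label{s8}

For $\mu=m$, the flat Dirac operator has $\cn(\lambda)\sim2\pi\lambda^2$. We now show that (ii) of Corollary \ref{main} cannot be improved to a bound of this order. In this section $\mu$ and $L$ are no longer those constructed above.

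\begin{thm}\label{sharp}
Let $\a$ be irrational, and let $\mu$ be a quasi invariant probability measure singular with respect to $m$. Every pointed modular spectral triple $(\om_\mu,\ca,L)$ with $U,V\in\ca$ satisfies
$$
\limsup_{\lambda\to\infty}\cn(\lambda)/\lambda^2=\infty.
$$
\end{thm}

\begin{proof}
Suppose not. Then the $j$-th eigenvalue of $(1+(D^\s)^2)^{-1/2}$ is $O(j^{-1/2})$. Below, the constants $C$ depend only on the triple and on a fixed bump function.

Let $\mathcal E=\Dom L^*\cap\Dom\D$. For $\eta\in\mathcal E$ we have $D^\s(\D\eta,0)=(0,L^*\eta)$. Suppose that $\eta_1,\dots,\eta_d\in\mathcal E$ are nonzero and that the $\D\eta_j$ are pairwise orthogonal. Jensen's inequality and the variational principle for sums of eigenvalues give
\begin{equation}\label{kyfan}
\sum_{j=1}^d\frac{\|\D\eta_j\|}{\|\D\eta_j\|+\|L^*\eta_j\|}\le C\sqrt d.
\end{equation}
Also, (iii) and (iv) of Definition \ref{def} give
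\begin{equation}\label{step}
\|L^*a\eta\|\le\|L^*\eta\|+C\|\D\eta\|\qquad(\eta\in\mathcal E,\ a\in\{U,U^*,V\}).
\end{equation}
Since $\D U^j\xi_\om=U^j\xi_\om$, we get $\|L^*U^j\xi_\om\|\le C(1+|j|)$. As $L^*$ is closed, $g\xi_\om\in\Dom L^*$ for every smooth $g$. Pointedness gives $\delta_n\in L^2(\mu)$, so $V^ng\xi_\om\in\mathcal E$.

Let $q$ be a large denominator and $\rho=\lfloor q/4\rfloor$. Fix a smooth $\psi:\br\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$. For $0\le k<\rho$, put $g_k(x)=\psi(\rho x-k)$. This function is supported in $J_k=[k/\rho,(k+1)/\rho)$. Expanding it in a Fourier series gives
$$
L^*g_k\xi_\om=\sum_{r\bmod\rho}e(-kr/\rho)\,\zeta_r,\qquad
\zeta_r=\frac1\rho\sum_{j\equiv r}\widehat\psi(j/\rho)\,L^*U^j\xi_\om.
$$
The rapid decay of $\widehat\psi$ gives $\|\zeta_r\|\le C$. By Parseval's identity, $\sum_k\|L^*g_k\xi_\om\|^2\le C\rho^2$. So at least $\rho/2$ indices $k$, which we call \emph{good}, satisfy $\|L^*g_k\xi_\om\|\le C\rho^{1/2}$.

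For $n\ge0$ put
$$
a_{k,n}=\|\D V^ng_k\xi_\om\|=\|\delta_ng_k\|_{L^2(\mu)}>0,\qquad
S_{k,n}=\rho^{1/2}+\sum_{0\le j<n}a_{k,j}.
$$
For good $k$, \eqref{step} gives $\|L^*V^ng_k\xi_\om\|\le CS_{k,n}$. The vectors $\D V^ng_k\xi_\om$ are pairwise orthogonal, since they lie in different fibres or have disjoint supports. So \eqref{kyfan} yields
\begin{equation}\label{pairs}
\sum_{(k,n)\in E}\min(1,a_{k,n}/S_{k,n})\le C|E|^{1/2}
\end{equation}
for every finite set $E$ of pairs with $k$ good. In particular, at most $C^2$ such pairs have $a_{k,n}>S_{k,n}$.

Fix $0<\eps<1/8$, and choose a compact Lebesgue null set of $\mu$-measure greater than $1-\eps^3$. It meets only $o(\rho)$ of the arcs $J_k$ as $q\to\infty$. Among the other arcs, at most $\eps\rho$ have $\mu(J_k)>\eps^2/\rho$. Hence, for large $q$, there are at least $\rho/4$ good indices $k$ such that
$$
\mu(J_k)\le\eps^2/\rho\quad\text{and}\quad a_{k,n}\le S_{k,n}\text{ for all }n.
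$$

Take such a $k$. The function $g_k$ equals $1$ on a closed arc of length at least $2/q$. By the Cauchy--Schwarz inequality and \eqref{cover},
$$
\eps\rho^{-1/2}\sum_{n<q}a_{k,n}\ge\sum_{n<q}\int g_k^2\,\delta_n\,d\mu\ge1.
$$
Thus $S_{k,q}\ge S_{k,0}/\eps$, and
$$
\sum_{n<q}\frac{a_{k,n}}{S_{k,n}}\ge\sum_{n<q}\log\frac{S_{k,n+1}}{S_{k,n}}\ge\log\frac1\eps.
$$
Summing over these $k$ and using \eqref{pairs}, we find $\frac\rho4\log\frac1\eps\le C(\rho q)^{1/2}\le C\rho$. The constant does not depend on $\eps$, so this is false for small $\eps$.
\end{proof}

\begin{cor}
Let $\mu$ be quasi invariant and ergodic. If $\om_\mu$ carries a pointed modular spectral triple with $U,V\in\ca$ and $\cn(\lambda)=O(\lambda^2)$, then its GNS representation is of type $\mathrm{II}_1$.
\end{cor}

\begin{proof}
An ergodic quasi invariant measure is either singular or equivalent to $m$. Theorem \ref{sharp} excludes the first possibility.
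\end{proof}

\section{Outlook}\label{s9}

The following questions are not settled here.
\begin{itemize}
\item[(a)] Definition \ref{def} does not require $\ca$ to be invariant under the modular group, and we obtain this invariance only for ITPFI factors. Can it be combined with (ii) of Corollary \ref{main} for the remaining injective factors of type $\mathrm{III}_0$?
\item[(b)] Theorem \ref{sharp} concerns pointed triples and the states $\om_\mu$. Does it hold for every type III state, without a domain condition on the cyclic vector?
\item[(c)] We prove only $C^1$ regularity for our diffeomorphisms, and $C^\infty$ is impossible in this generality. What is the best regularity for given $\a$ and $\cm$?
\end{itemize}

\end{document}
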